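\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\em Proof}.\quad}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\UM}{\mathcal{UM}}
\newcommand{\EP}{\mathcal{EP}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\NA}{\mathit{NA}}
\DeclareMathOperator{\npm}{pm}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}

\title{From B-parking functions to E-parking functions:\\
uniquely restricted matchings in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong found a bijection from the uniquely restricted matchings of a simple
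bipartite graph to its B-parking functions which records external activity.
We extend this theorem to all multigraphs. For a multigraph $G$ and any set $X$
of vertices, call a matching $X$-extreme if it has no edge inside $X$ and
contains a maximum matching of $G-X$. These are the maximum matchings of $G$
when $X=\emptyset$, and all matchings of $G$ when $G$ is bipartite with partite
set $X$. We define ``E-parking functions'' by cut conditions and give a
polynomial-time bijection from the uniquely restricted $X$-extreme matchings
to these functions. The sum of the non-negative values of a function is the
number of unsaturated vertices outside $X$ which are not externally active.
The resulting identity of generating functions is then strengthened to an
equality of graded Betti numbers. We also find the limits of the extension.
Unless $\mathrm P=\mathrm{NP}$, Dong's theorem has no analogue for all uniquely
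restricted matchings of all graphs, however the edges are assigned to their
ends, and no further set of vertex values with a positive member can replace
the values $\pm1$ which define extreme matchings, apart from trivial changes.
Finally, Dong's problem of finding a minimum member is shown to be NP-hard.
\end{abstract}

\noindent{\bf MSC}: 05A19, 05C70, 05E40 and 68Q17

\noindent{\bf Keywords}: graph, uniquely restricted matching, parking function,
bijection, external activity

\section{Introduction}

Parking functions go back to the work of Konheim and Weiss \cite{kon} on
hashing. Postnikov and Shapiro \cite{pos} generalized them to the G-parking
functions of a rooted graph or digraph. These are defined by one condition for
each set of vertices, can be recognized by Dhar's burning algorithm
\cite{dhar}, and are in bijection with spanning trees (see \cite{che}). For
undirected graphs, Merino \cite{mer} showed that their sums are distributed
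like the number of non-tree edges which are not externally active, and Cori
and Le Borgne \cite{cori} proved this bijectively.

Throughout this article we use the following notation.
\begin{enumerate}
\item $G=(V,E)$ is a loopless multigraph, $X$ is an arbitrary subset of $V$,
and $w:V\to\N_0$ is an injective weight function, where $\N_0=\{0,1,2,\dots\}$.
\item $V(M)$ is the set of vertices saturated by a matching $M$, and $\nu(G)$
is the size of a maximum matching of $G$.
\item For $U\subseteq V$, $\npm(U)$ is the number of perfect matchings of the
induced subgraph $G[U]$. Parallel edges are distinguished and
$\npm(\emptyset)=1$. We write $U+v$ and $U-v$ for adding and removing a vertex,
and we identify a component with its vertex set.
\end{enumerate}

Following Golumbic, Hirst and Lewenstein \cite{gol}, a matching $M$ is
{\it uniquely restricted}, or a {\it UR-matching}, if $\npm(V(M))=1$. Dong
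\cite{dong} observed that spanning trees are a special case of UR-matchings.
For a simple bipartite graph $H$ with bipartition $(X,Y)$, he called
$f:X\to\{-1\}\cup\N_0$ a {\it B-parking function} if every non-empty set $S$
on which $f\ge0$ contains a vertex $x$ having more than $f(x)$ neighbors with
no other neighbor in $S$. His main theorem is a bijection $\psi_H$ from the
UR-matchings of $H$ to these functions. If $M$ saturates $X$, then the sum of
$\psi_H(M)$ counts the unsaturated vertices which are not externally B-active.

Related functions have since been studied for families of cycles in a matroid
\cite{corry,oh} and for hypergraphs \cite{bla}. In each case the underlying
object is a set system, that is, again a bipartite graph. Dong's proof
removes leaves one by one, and he pointed out that a non-bipartite graph with
a unique perfect matching need not have a leaf. The closest result we know for
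general graphs is due to Penso, Rautenbach and Souza \cite{prs}, who used the
Gallai--Edmonds decomposition to decide whether some maximum matching is
uniquely restricted.

In this paper we remove the assumption that the graph is bipartite.

A matching of $G$ is called {\it $X$-extreme} if it has no edge with both ends
in $X$ and contains a maximum matching of $G-X$. Equivalently, it maximizes
$|V(M)-X|-|V(M)\cap X|$. Let $\UM(G,X)$ be the set of $X$-extreme
UR-matchings. Thus $\UM(G,\emptyset)$ is the set of uniquely restricted maximum
matchings of $G$, while $\UM(H,X)$ is the set of all UR-matchings of the
bipartite graph $H$ above.

Fix a set $A\subseteq V-X$ as follows. Start with $A=\emptyset$. As long as
some vertex of $G-X-A$ is saturated by all maximum matchings of $G-X-A$, add
one such vertex to $A$. At the end put $Z=X\cup A$, and let $\cK$ be the set
of components of $G-Z$. For $K\in\cK$, let $N(K)$ be the set of vertices of $Z$
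with a neighbor in $K$, and let
$$
R(K)=\{v\in K:\npm(K-v)=1\}.
$$
If $R(K)\ne\emptyset$, its heaviest vertex is the {\it root} $r_K$ of $K$, and
we put $w(K)=w(r_K)$. For $x\in S\subseteq Z$, the role of the leaves at $x$
is played by the members of
$$
L(S,x)=\{K\in\cK:\ N(K)\cap S=\{x\}\mbox{ and }\npm(K+x)=1\}.
$$
A mapping $f:V\to\{-1\}\cup\N_0$ which is non-negative outside $X$ is called an
{\it E-parking function} of $(G,X)$ (E for ``extreme'') if
\begin{enumerate}
\item[(P1)] for each $K\in\cK$, the set $R(K)$ is non-empty, and $f|_K$ is
either zero or the indicator function of one vertex of $R(K)-r_K$; and
\item[(P2)] every non-empty set $S\subseteq Z$ on which $f\ge0$ contains a
vertex $x$ such that $f$ vanishes identically on more than $f(x)$ members of
$L(S,x)$.
\end{enumerate}
Let $\EP(G,X)$ be the set of these functions. It is closed under lowering
values within the permitted ranges. A change of $w$ merely permutes its
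coordinates inside each $K$.

In Section~\ref{sec2}, we describe the members of $\UM(G,X)$. We also show that
E-parking functions include B-parking functions and the parking functions of
digraphs. The latter are in general not covered by \cite{dong}.

In Section~\ref{sec3}, we adapt Dong's Algorithm A to the components in $\cK$.

In Section~\ref{sec4}, we obtain a bijection $\psi:\UM(G,X)\to\EP(G,X)$ for
every $G$ and every $X$ (Theorem~\ref{bij}). It is computable in polynomial
time in both directions and equals $\psi_H$ in the bipartite case.

In Section~\ref{sec5}, we define externally active vertices and prove that
the non-negative values of $\psi(M)$ add up to the number of unsaturated
vertices outside $X$ which are not externally active (Theorem~\ref{act}). It
follows that the functions with no value $-1$ are enumerated by the
$h$-polynomial of a complex of unsaturated sets. Theorem~\ref{betti} shows
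that the two associated monomial ideals even have the same graded Betti
numbers. This strengthens Dong's identity for bipartite graphs too. For
spanning trees it is due to Mohammadi and Shokrieh \cite{ms}.

In Section~\ref{sec6}, we ask whether the word ``extreme'' can be dropped.
Theorem~\ref{nogo} shows that it cannot, unless $\mathrm P=\mathrm{NP}$, and
Theorem~\ref{dich} does the same for matchings which are optimal for other
vertex values. Corollary~\ref{minmem} shows that Problem 3.1 of \cite{dong} is
NP-hard.

\section{UR-matchings and E-parking functions}\label{sec2}

For $S\subseteq X$, let $\UM_S(G,X)$ be the set of $M\in\UM(G,X)$ with
$V(M)\cap X=S$, and let $\EP_S(G,X)$ be the set of $f\in\EP(G,X)$ with
$\{x\in X:f(x)\ge0\}=S$. Put $G_S=G-(X-S)$. As $G_S-S=G-X$, we can use the
same $A$ for the pair $(G_S,S)$. Then $\cK$, the sets $R(K)$ and the sets
$L(T,x)$ with $T\subseteq S\cup A$ do not change. Hence
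\begin{equation}\label{reduce}
\UM_S(G,X)=\UM_S(G_S,S)\quad\mbox{and}\quad\EP_S(G,X)=\EP_S(G_S,S),
\end{equation}
where functions are extended by $-1$ on $X-S$. So it is enough to study
$$
\cU=\UM_X(G,X)\quad\mbox{and}\quad\cP=\EP_X(G,X).
$$

\subsection{Extreme matchings}

A graph is {\it factor-critical} if the deletion of any one vertex leaves a
graph with a perfect matching. We need Gallai's lemma.

\begin{theo}[Gallai, see \cite{lp}]
If each vertex of a connected graph is missed by some maximum matching, then
the graph is factor-critical.
\end{theo}

By the choice of $A$, every $K\in\cK$ is therefore factor-critical. In
particular $|K|$ is odd, and for $x\in Z$,
\begin{equation}\label{adj}
\npm(K+x)\ge1\quad\mbox{if and only if}\quad x\in N(K).
\end{equation}

\begin{lem}\label{shape}
A matching is $X$-extreme and saturates $X$ if and only if it consists of a
matching of each $K\in\cK$ missing exactly one vertex $v_K$, together with
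$|Z|$ edges which join the vertices of $Z$ to distinct vertices $v_K$.
\end{lem}

\proof Each addition to $A$ lowers $\nu(G-X-A)$ by one, so
$\nu(G-X)=|A|+\sum_{K\in\cK}(|K|-1)/2$. A matching of $G-X$ has at most $|A|$
edges meeting $A$ and at most $(|K|-1)/2$ edges inside $K$. It is maximum if
and only if all these bounds are attained. In that case it saturates $A$, and
both the partners of $A$ and the unsaturated vertices are of the form $v_K$.
The result follows.
\proofend

\subsection{Extreme UR-matchings}

Put $L(S)=\bigcup_{x\in S}L(S,x)$. This union is disjoint, and
\begin{equation}\label{mono}
L(S,x)\subseteq L(T,x)\quad\mbox{whenever }x\in T\subseteq S.
\end{equation}
A mapping $\kappa:Z\to\cK$ is called an {\it assignment} if every non-empty
$S\subseteq Z$ contains a vertex $x$ with $\kappa(x)\in L(S,x)$. Sets $S$ of
size one show that $\npm(\kappa(x)+x)=1$ for all $x$. Sets of size two then
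show that $\kappa$ is injective. The members of $\cK-\kappa(Z)$ are called
{\it free}.

For $M$ as in Lemma~\ref{shape}, let $\kappa_M(x)$ be the component containing
the partner of $x\in Z$. The next result is a counting form of the argument in
\cite[Section 2]{prs}.

\begin{pro}\label{code}
The mapping $M\mapsto(\kappa_M,(v_K)_{K\notin\kappa_M(Z)})$ is a bijection from
$\cU$ to the set of pairs formed by an assignment and a choice of one vertex
$v_K\in R(K)$ for each free $K$. The chosen vertices are exactly the vertices
of $V-V(M)$.
\end{pro}

\proof Let $M$ be as in Lemma~\ref{shape} and $\kappa=\kappa_M$. The set
$V(M)-Z$ is the union of the $|Z|$ odd sets $\kappa(x)$ and the sets $K-v_K$
with $K\notin\kappa(Z)$, and no edge joins two of these sets. A perfect
matching of $G[V(M)]$ has an edge from each odd set to $Z$, and these edges
use up $Z$. Hence
$$
\npm(V(M))=\prod_{K\notin\kappa(Z)}\npm(K-v_K)\cdot
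\sum_{\sigma}\prod_{x\in Z}\npm(\kappa(x)+\sigma(x)),
$$
where $\sigma$ runs over the permutations of $Z$. The first product and the
term of the identity are positive. By (\ref{adj}), $M$ is a UR-matching if and
only if
\begin{enumerate}
\item[(a)] $v_K\in R(K)$ for each $K\notin\kappa(Z)$;
\item[(b)] $\npm(\kappa(x)+x)=1$ for each $x\in Z$; and
\item[(c)] the digraph on $Z$ with an arc from $x$ to each vertex of
$N(\kappa(x))-x$ has no directed cycle.
\end{enumerate}
Condition (c) says that every non-empty $S\subseteq Z$ contains a vertex $x$
with $N(\kappa(x))\cap S=\{x\}$. So (b) and (c) together say that $\kappa$ is
an assignment. Each pair in the statement comes from exactly one $M$, namely
the union of the unique perfect matchings of the sets $\kappa(x)+x$ and
$K-v_K$.
\proofend

If $\npm(K+x)=1$, then the partner of $x$ in the perfect matching of $K+x$
lies in $R(K)$. So if some $R(K)$ is empty, then $\UM(G,X)$ and $\EP(G,X)$ are
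both empty. From now on we assume that every $R(K)$ is non-empty.

\subsection{Some special graphs}\label{special}

{\it Bipartite graphs.} Let $G=H$ be simple and bipartite with bipartition
$(X,Y)$. Then $A=\emptyset$, each $K$ is a single vertex of $Y$, and $L(S,x)$
consists of the neighbors of $x$ with no other neighbor in $S$. Condition (P1)
says that $f$ vanishes on $Y$, and (P2) is the definition of a B-parking
function.

\medskip\noindent
{\it A non-bipartite graph.} Take two triangles $a_1a_2a_3$ and $b_1b_2b_3$,
a vertex $y$, and a vertex $x$ adjacent to $y,a_1,b_1,b_2$. Let $X=\emptyset$.
Then $Z=\{x\}$, and $L(Z,x)$ consists of $\{y\}$ and the first triangle. This
graph has $18$ maximum matchings. The $12$ which contain $xy$ or $xa_1$ are
uniquely restricted. If $a_3$ and $b_3$ are the roots, then the E-parking
functions are the $12$ non-negative solutions of
$$
f(x)+f(a_1)+f(a_2)\le1,\qquad f(b_1)+f(b_2)\le1,\qquad f(y)=f(a_3)=f(b_3)=0.
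$$

\noindent
{\it Digraphs.} Consider a loopless digraph on $X+x_0$ with root $x_0$. For
each arc $(x,x')$ with $x\in X$, take a new vertex, join it to $x$ by one edge
and, if $x'\ne x_0$, join it to $x'$ by two parallel edges. Then $L(S,x)$
corresponds to the arcs from $x$ to vertices outside $S$. So $\cP$ is the set
of parking functions of the digraph \cite{pos}, and the assignments are its
spanning trees directed towards $x_0$.

The same can be done with a simple non-bipartite graph. Let $K$ consist of two
disjoint triangles joined by an edge, and an apex adjacent to all six
vertices. Then $\npm(K-v)$ is $1$ for the apex and is $3$ or $4$ for any other
vertex. For the arc $(x,x')$, use a copy of $K$, with $x$ joined to the apex
and $x'$ (if $x'\ne x_0$) joined to another vertex.

Simple bipartite graphs do not suffice for this purpose. By
\cite[Proposition 2.2]{dong}, every non-negative B-parking function lies below
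one with sum $|N_H(X)|-|X|$, the largest possible sum. But the digraph with
arcs $x_1x_0$, $x_2x_0$, $x_2x_1$ and two arcs $x_1x_2$ has the maximal parking
functions $(2,0)$ and $(0,1)$.

\section{An algorithm}\label{sec3}

The following procedure is Algorithm A of \cite{dong} with leaves replaced by
members of $L(S)$, and with the decision in Step B3 left open. Its input is a
set $\cC\subseteq\cK$.

\medskip\noindent{\bf Algorithm B} $(\cC)$:
\begin{enumerate}
\item[B1:] Put $S:=Z$ and $D(x):=\emptyset$ for all $x\in Z$.
\item[B2:] If $S=\emptyset$, stop; the run is {\it complete}. Otherwise, if all
members of $L(S)\cap\cC$ have been examined, stop; the run {\it fails at $S$}.
\item[B3:] Examine the lightest unexamined $K\in L(S)\cap\cC$, say
$K\in L(S,x)$. Either {\it accept} $K$ at $x$, by putting $\kappa(x):=K$ and
$S:=S-x$, or {\it reject} $K$ at $x$, by adding $K$ to $D(x)$. Return to B2.
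\end{enumerate}

\begin{lem}\label{fail}
If a run fails at $S$, then $L(S,x)\cap\cC\subseteq D(x)$ for all $x\in S$.
\end{lem}

\proof Each $K\in L(S,x)\cap\cC$ was examined when the current set was some
$S'\supseteq S$. As $x\in N(K)\cap S'$, it was examined at $x$. It was
rejected, since $x$ is still in $S$.
\proofend

Let $\cP(\cC)$ be the set of mappings $g:Z\to\N_0$ such that every non-empty
$S\subseteq Z$ contains a vertex $x$ with $g(x)<|L(S,x)\cap\cC|$.

\begin{pro}\label{runs}
The complete runs of Algorithm B with input $\cC$ are in bijection
\begin{enumerate}
\item with the assignments taking values in $\cC$, through the output
$\kappa$; and
\item with the members of $\cP(\cC)$, through $g(x)=|D(x)|$.
\end{enumerate}
\end{pro}

\proof Consider a complete run and a non-empty $T\subseteq Z$. Let $x$ be the
first vertex of $T$ to be removed from $S$. Until then $T\subseteq S$, so
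(\ref{mono}) gives $D(x)\cup\{\kappa(x)\}\subseteq L(T,x)\cap\cC$. Also
$\kappa(x)\notin D(x)$, as no component is examined twice. Thus $\kappa$ is an
assignment and $g\in\cP(\cC)$.

The run obeys both of the following rules.
\begin{quote}
{\bf Rule 1}: accept $K$ at $x$ if and only if $K=\kappa(x)$.\\
{\bf Rule 2}: accept $K$ at $x$ if and only if the current $D(x)$ has size
$g(x)$.
\end{quote}
So it is determined by $\kappa$, and also by $g$.

Now let $\kappa$ be any assignment with values in $\cC$, and follow Rule 1.
If the run failed at $S$, then Lemma~\ref{fail} would give
$\kappa(x)\in D(x)$ for some $x\in S$, contrary to the rule. So the run is
complete, and its output is $\kappa$.

Finally let $g\in\cP(\cC)$, and follow Rule 2. Then $|D(x)|\le g(x)$ at all
times. If the run failed at $S$, then Lemma~\ref{fail} would give
$|L(S,x)\cap\cC|\le g(x)$ for all $x\in S$, a contradiction. So the run is
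complete, and it ends with $|D(x)|=g(x)$ for all $x$.
\proofend

\section{Bijection $\psi$ from $\UM(G,X)$ to $\EP(G,X)$}\label{sec4}

Let $M\in\cU$. Let $Q$ be the set of unsaturated vertices which are not roots,
and let $\cC_Q$ be the set of members of $\cK$ disjoint from $Q$. Run
Algorithm B with input $\cC_Q$, following Rule 1 for $\kappa_M$. Define
$\psi(M)=f$ by
$$
f(v)=\begin{cases}
|D(v)|,&\mbox{if }v\in Z,\\
1,&\mbox{if }v\in Q,\\
0,&\mbox{otherwise.}
\end{cases}
$$
For $M\in\UM_S(G,X)$, apply this definition to $(G_S,S)$ and put $f=-1$ on
$X-S$.

\begin{theo}\label{bij}
For every loopless multigraph $G$ and every $X\subseteq V$, the mapping $\psi$
is a bijection from $\UM(G,X)$ to $\EP(G,X)$, and it maps $\UM_S(G,X)$ onto
$\EP_S(G,X)$ for each $S\subseteq X$. Computing $\psi$, computing $\psi^{-1}$
and testing membership in $\EP(G,X)$ take polynomial time. If $G=H$ is simple
and bipartite with partite set $X$, then $\psi$ is Dong's bijection $\psi_H$.
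\end{theo}

\proof By (\ref{reduce}), it suffices to treat $\cU$ and $\cP$. Fix a set
$Q\subseteq\bigcup_K(R(K)-r_K)$ with at most one vertex in each $K$. By
Proposition~\ref{code}, $M\mapsto\kappa_M$ is a bijection from the members of
$\cU$ having this set $Q$ to the assignments with values in $\cC_Q$. By (P1)
and (P2), $f\mapsto f|_Z$ is a bijection from the members of $\cP$ which agree
outside $Z$ with the indicator function of $Q$ to $\cP(\cC_Q)$.
Proposition~\ref{runs} links these two bijections, and the composite is
$\psi$. As $Q$ varies, these classes partition $\cU$ and $\cP$. Hence $\psi$
is a bijection.

Maximum matchings can be found in polynomial time \cite{lp}. A perfect
matching is unique if and only if the deletion of any one of its edges
destroys all perfect matchings. So $A$, the sets $R(K)$ and the pairs with
$\npm(K+x)=1$ can be found in polynomial time. A run has at most $|\cK|$
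examinations. Rule 1 computes $\psi$. If $f\ge0$ satisfies (P1), then
$f\in\cP$ if and only if Rule 2 for $f|_Z$ gives a complete run, and this run
yields $\psi^{-1}(f)$.

In the bipartite case $Q=\emptyset$, and by Subsection~\ref{special},
Algorithm B under Rule 1 is Algorithm A of \cite{dong} with input
$(H,V(M)\cap Y)$.
\proofend

\begin{cor}
The uniquely restricted maximum matchings of any loopless multigraph $G$ are
in bijection with the E-parking functions of $(G,\emptyset)$.
\end{cor}

\section{Interpreting E-parking functions}\label{sec5}

In this section we relate $\psi(M)$ to external activity, and then compare
$\cP$ with the complex formed by the sets of unsaturated vertices.

\subsection{Externally active vertices with respect to $M$}

Let $M\in\cU$, $\kappa=\kappa_M$ and $n=|Z|$. Order $Z$ as $x_1,\dots,x_n$ in
the following way. With $S_i=Z-\{x_1,\dots,x_{i-1}\}$, let $x_i$ be the vertex
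$x\in S_i$ which has $\kappa(x)\in L(S_i,x)$ and, subject to this, minimizes
$w(\kappa(x))$. Put $K_i=\kappa(x_i)$. For $j<i$, the component $K_j$ has no
neighbor in $S_i$, and for $j\ge i$ it has the neighbor $x_j\in S_i$. Thus
\begin{equation}\label{light}
K_i\mbox{ is the lightest member of }\kappa(Z)\cap L(S_i).
\end{equation}
For every $\cC\supseteq\kappa(Z)$, the run under Rule 1 therefore accepts
$K_1,\dots,K_n$ in this order.

For $K\in\cK$, let $n_1(K)$ and $n_2(K)$ be the largest and second largest
indices $i$ with $x_i\in N(K)$, a missing index being $0$. Then $n_1(K_i)=i$.
Call $K$ {\it open} if $n_1(K)>0$ and $\npm(K+x_{n_1(K)})=1$. Each $K_i$ is
open, and
\begin{equation}\label{window}
K\in L(S_i)\quad\mbox{if and only if}\quad
K\mbox{ is open and }n_2(K)<i\le n_1(K).
\end{equation}

Let $v$ be an unsaturated vertex, lying in the free component $K$. If $K$ is
open, put $j_1=n_1(K)$ and $j_{s+1}=n_2(K_{j_s})$, and stop at the first $t$
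with $j_{t+1}\le n_2(K)$. This gives the path
$$
K\,x_{j_1}K_{j_1}\,x_{j_2}K_{j_2}\cdots x_{j_t}K_{j_t}
$$
in the graph obtained by shrinking the members of $\cK$. If $K$ is not open,
put $t=0$. We say that $v$ is {\it externally active with respect to $M$} if
it is the heaviest vertex of
$$
R(K)\cup R(K_{j_1})\cup\cdots\cup R(K_{j_t}).
$$
Let $\NA(M)$ be the set of unsaturated vertices which are not externally
active. For $M\in\UM_S(G,X)$ these notions are taken in $(G_S,S)$.

In a simple bipartite graph, every non-isolated $K$ is open and the path above
is Dong's path $P_{(H,M)}(v)$. So this notion extends external B-activity, and
by \cite[Theorem 5.1]{dong} it extends Tutte's external activity for spanning
trees.

\subsection{The values of $f=\psi(M)$}

\begin{lem}\label{rej}
Run Algorithm B under Rule 1 with an input $\cC\supseteq\kappa(Z)$. A free
$K\in\cC$ is rejected if and only if $w(K)<w(K_{j_s})$ for some $s$ with
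$1\le s\le t$. In that case it is rejected at $x_{n_1(K)}$.
\end{lem}

\proof By Step B3, $K$ is rejected if and only if $K\in L(S_i)$ and
$w(K)<w(K_i)$ for some $i$. Its only neighbor in such an $S_i$ is
$x_{n_1(K)}$. By (\ref{window}), we may assume that $K$ is open, and then the
indices with $K\in L(S_i)$ are those with $n_2(K)<i\le j_1$. They include
$j_1,\dots,j_t$. Conversely, each such $i$ satisfies $j_{s+1}<i\le j_s$ for some
$s\le t$. Then $K_{j_s}\in L(S_i)$ by (\ref{window}), and so
$w(K_i)\le w(K_{j_s})$ by (\ref{light}).
\proofend

\begin{theo}\label{act}
Let $M\in\cU$ and $f=\psi(M)$. Then
\begin{enumerate}
\item for $v\notin Z$, $f(v)=1$ if and only if $v\in\NA(M)$ and $v$ is not a
root;
\item $f(x_i)$ is the number of roots $r_K\in\NA(M)$ with $n_1(K)=i$.
\end{enumerate}
Consequently, for every $M\in\UM(G,X)$ and $f=\psi(M)$,
$$
\sum_{v:\,f(v)\ge0}f(v)=|\NA(M)|.
$$
\end{theo}

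\proof An unsaturated vertex of $K$ other than $r_K$ is lighter than $r_K$, so
it is not externally active. This gives (i). If $r_K$ is unsaturated, then
$K\in\cC_Q$, and by Lemma~\ref{rej}, $r_K\in\NA(M)$ if and only if
$K\in D(x_{n_1(K)})$. Every rejected component is a free member of $\cC_Q$, so
its root is unsaturated. This gives (ii). The last statement follows by
summation and (\ref{reduce}).
\proofend

\subsection{A generating function}

For the rest of this section assume that $\cU\ne\emptyset$. Put
$R=\bigcup_KR(K)$ and
$$
\Delta=\{F\subseteq V:\ F\cap V(M)=\emptyset\mbox{ for some }M\in\cU\}.
$$
This simplicial complex depends only on $G$ and $X$. Its faces lie in $R$, and
all its facets have size $d=|\cK|-|Z|$. The next result is the analogue of the
interval partitions for matroids \cite{crapo} and greedoids \cite{bkl}.

\begin{pro}\label{interval}
For each $F\in\Delta$ there is exactly one $M\in\cU$ with
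$\NA(M)\subseteq F\subseteq V-V(M)$.
\end{pro}

\proof By Proposition~\ref{code}, $F$ has at most one vertex in each
component, and some assignment uses no component meeting $F$. Run Algorithm B
with input $\cK$, rejecting a component if and only if it meets $F$. Since
each $L(S)$ with $S\ne\emptyset$ has a member disjoint from $F$, the run is
complete by Lemma~\ref{fail}. Let $\kappa$ be its output. For each free $K$,
let $v_K$ be the vertex of $F\cap K$ if there is one, and $r_K$ otherwise. The
corresponding $M\in\cU$ misses $F$. An unsaturated vertex outside $F$ is the
root of a component which was not rejected, so it is externally active by
Lemma~\ref{rej}. Hence $\NA(M)\subseteq F$.

Suppose that $M'$ also has the stated property, and consider the run with
input $\cK$ under Rule 1 for $\kappa_{M'}$. Accepted components are saturated,
so they miss $F$. Rejected components meet $\NA(M')$ by Lemma~\ref{rej}, so
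they meet $F$. Thus this is the run above and $\kappa_{M'}=\kappa$. Each
vertex outside $F$ missed by $M'$ is externally active, and so is a root.
Hence $M'=M$.
\proofend

Summing over these intervals and applying Theorems~\ref{bij} and~\ref{act},
we obtain the following.

\begin{cor}\label{hpoly}
We have
$$
\sum_{f\in\cP}q^{\sum_vf(v)}=\sum_{M\in\cU}q^{|\NA(M)|}
=\sum_{F\in\Delta}q^{|F|}(1-q)^{d-|F|}.
$$
In particular this polynomial, the $h$-polynomial of $\Delta$, depends neither
on $w$ nor on $A$.
\end{cor}

For the non-bipartite graph with two triangles and $12$ E-parking functions in
Subsection~\ref{special}, $\Delta$ is the complete bipartite graph with parts
$\{y,a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and the polynomial is
$(1+3q)(1+2q)$.

\subsection{Betti numbers}

Let $Z^*$ consist of $Z$ and a new copy $v^*$ of each non-root vertex
$v\in R$. We regard members of $\cP$ as functions on $Z^*$, with
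$f(v^*)=f(v)$. Fix a field $\Bbbk$. Let $I$ be the ideal of
$\Bbbk[t_x:x\in Z^*]$ spanned by the monomials whose exponent vectors are not
in $\cP$. Let $J$ be the Stanley--Reisner ideal of $\Delta$ in
$\Bbbk[z_v:v\in R]$, generated by the products over the non-faces.
Corollary~\ref{hpoly} compares the Hilbert series of these two ideals. We now
compare their minimal free resolutions.

Let $B$ be the bipartite multigraph with bipartition $(Z^*,R)$ in which
$x\in Z$ is joined to $r_K$ by $\min\{2,\npm(K+x)\}$ edges, and $v^*$ is joined
to $v$ and to $r_K$ by one edge each, for $v\in R(K)-r_K$.

\begin{lem}\label{multi}
The pairs $(G,X)$ and $(B,Z^*)$ have the same set $\cP$ and the same
complex $\Delta$.
\end{lem}

\proof Write a non-empty subset of $Z^*$ as $S\cup T$, with $S\subseteq Z$ and
$T\cap Z=\emptyset$. Let $T_K$ be the set of copies in $T$ of vertices of $K$.
In $B$, for $x\in S$,
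$$
L_B(S\cup T,x)=\{r_K:K\in L(S,x),\ T_K=\emptyset\}.
$$
For $v^*\in T_K$, the set $L_B(S\cup T,v^*)$ is $\{v,r_K\}$ if $T_K=\{v^*\}$
and $N(K)\cap S=\emptyset$, and is $\{v\}$ otherwise. Call a vertex a
{\it witness} for $S\cup T$ if it has the property required in (P2), or in the
definition of an assignment.

Let $f\ge0$ be E-parking for $B$. Sets of one or two copies from one component
give (P1) for $G$. Given $S\ne\emptyset$, let $T$ consist of the $v^*$ with
$f(v)=1$ whose component has a neighbor in $S$. No member of $T$ is a witness
for $S\cup T$, so some $x\in S$ is. This is (P2) for $G$.

Conversely, let $f\ge0$ be E-parking for $G$ and consider $S\cup T$. Any
$v^*\in T$ with $f(v)=0$ is a witness. Suppose that there is none. If
$S=\emptyset$, then every member of $T$ is a witness by (P1). Otherwise the
vertex given by (P2) for $S$ is a witness.

Given a pair $(\kappa,(v_K))$ as in Proposition~\ref{code}, send $x\in Z$ to
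$r_{\kappa(x)}$, send $v_K^*$ to $r_K$ for each free $K$ with $v_K\ne r_K$, and
send every other $v^*$ to $v$. The three cases of the last paragraph, with
``$v^*$ is sent to $v$'' in place of ``$f(v)=0$'', show that this is an
assignment of $B$. It misses exactly the chosen vertices $v_K$. Every
assignment of $B$ has this form, because it is injective and, by taking
$T=\emptyset$, it restricts to an assignment of $G$ on $Z$.
\proofend

We shall obtain both $I$ and $J$ from one larger ideal by regular sequences.
This is the method used for spanning trees in \cite{ms}. We use the following
standard facts.
\begin{enumerate}
\item[(F1)] A pure complex is shellable if, for some vertex, the link is
shellable and the deletion is shellable of full dimension \cite{pb}. The
Stanley--Reisner ring of a pure shellable complex is Cohen--Macaulay
\cite[Section 5.1]{bh}.
\item[(F2)] Let $\Lambda$ be a homogeneous ideal of a polynomial ring, with
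Cohen--Macaulay quotient. Suppose that factoring out $k$ independent linear
forms lowers the dimension of this quotient by $k$. Then they form a regular
sequence on it, and the image of $\Lambda$ in the smaller polynomial ring has
the same graded Betti numbers as $\Lambda$ \cite[Sections 1.1 and 2.1]{bh}.
\end{enumerate}

\begin{theo}\label{betti}
Over every field, $I$ and $J$ have the same graded Betti numbers.
\end{theo}

\proof By Lemma~\ref{multi} we may work in $B$, and we write $L$ for $L_B$.
Put $m=|Z^*|$. Let $E_1$ be the set of pairs $(x,y)\in Z^*\times R$ joined by
exactly one edge. For a non-empty $T\subseteq Z^*$, let
$E_T=\{(x,y):x\in T,\ y\in L(T,x)\}\subseteq E_1$. For $S\subseteq Z^*$ and
$W\subseteq E_1$, put
$$
\Gamma(S,W)=\{F\subseteq W:\ W-F\mbox{ meets }E_T
\mbox{ for every non-empty }T\subseteq S\}.
$$

\noindent{\bf Claim}: If $\Gamma(S,W)$ has a face, then it is shellable and all
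its facets have size $|W|-|S|$.

We use induction on $|W|$. For $S=\emptyset$ the complex is a simplex.
Otherwise choose $e=(x,y)\in W\cap E_S$. By (\ref{mono}), for $T\subseteq S$
we have $e\in E_T$ if and only if $x\in T$. So the faces avoiding $e$ form
$\Gamma(S-x,W-e)$, whose facets have size $|W|-|S|$. If $e$ is in no face, we
are done. Otherwise its link is $\Gamma(S,W-e)$, whose facets have size
$|W|-|S|-1$, and (F1) applies. The claim holds.

The complex $\Gamma(Z^*,E_1)$ has a face, as an assignment exists. Its
Stanley--Reisner ideal is
$$
\Lambda=\Big\langle\prod_{e\in E_T}u_e:\ \emptyset\ne T\subseteq Z^*
\Big\rangle\subseteq\Bbbk[u_e:e\in E_1].
$$
By the claim, $\Lambda$ has height $m$ and a Cohen--Macaulay quotient. By
(F2), any identification of variables which keeps the height equal to $m$
preserves the graded Betti numbers.

The substitution $u_{(x,y)}\mapsto t_x$ sends the generators to the monomials
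$\prod_{x\in T}t_x^{|L(T,x)|}$, which generate $I$ by (P2). As $\cP$ is finite
and non-empty, $I$ has height $m$.

The substitution $u_{(x,y)}\mapsto z_y$ sends them to the monomials
$\prod_{y\in L(T)}z_y$. A set $F\subseteq R$ lies in $\Delta$ if and only if it
contains no $L(T)$. Indeed, the image of an assignment meets every $L(T)$;
and if $F$ contains no $L(T)$, then the run which rejects a vertex exactly when
it lies in $F$ is complete by Lemma~\ref{fail}. So these monomials generate
$J$. The facets of $\Delta$ have size $|R|-m$, so $J$ has height $m$. Variables
$z_y$ outside the image of the substitution occur in no generator, and affect
neither the height nor the Betti numbers.

Hence both $I$ and $J$ have the graded Betti numbers of $\Lambda$.
\proofend

Comparing minimal generators gives, for example, the following.

\begin{cor}
For each $k$, the number of minimal mappings $Z^*\to\N_0$ outside $\cP$ with
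sum $k$ equals the number of $k$-subsets of $R$ which are minimal subject to
meeting $V(M)$ for all $M\in\cU$.
\end{cor}

\section{Beyond extreme matchings}\label{sec6}

All graphs in this section are simple. A {\it wire} between $u$ and $u'$ is a
path $upp'u'$ with two new inner vertices, and $pp'$ is its {\it middle edge}.
We use the fact that a UR-matching has no alternating cycle.

\subsection{All UR-matchings of all graphs}

In Dong's theorem every edge is charged to its end in $X$, and the function is
non-negative exactly at the ends charged by the matching. In a general graph
there is no preferred end, so we allow any choice. A {\it parking scheme} for
a class of graphs gives each graph $G$ in the class an orientation, computable
in polynomial time, and a set $\Pi(G)$ of mappings $V\to\{-1\}\cup\N_0$, such
that
\begin{enumerate}
\item[(S1)] given $G$ and $f$, one can decide in polynomial time whether
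$f\in\Pi(G)$;
\item[(S2)] $\Pi(G)$ is closed under lowering a positive value by one; and
\item[(S3)] there is a bijection $M\mapsto f$ from the UR-matchings of $G$ to
$\Pi(G)$ for which $\{v:f(v)\ge0\}$ is the set of tails of the edges of $M$.
\end{enumerate}
The bijection in (S3) need not be efficiently computable. B-parking functions,
extended by $-1$ on $Y$, form a parking scheme for bipartite graphs.

\begin{theo}\label{nogo}
If the class of all graphs has a parking scheme, then $\mathrm P=\mathrm{NP}$.
If it has one with {\rm(S1)} weakened to membership being in $\mathrm{coNP}$,
then $\mathrm{NP}=\mathrm{coNP}$.
\end{theo}

The second statement covers every definition which, like (P2), imposes an
efficiently checkable condition for each set of vertices.

\medskip
\proof We reduce from 3-colorability, which is NP-complete \cite{gj}. Let $G'$
be a graph. Form $G_0$ by taking a copy $C_i$ of the complete graph on six
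vertices for each vertex $i$ of $G'$, and adding a wire between $u$ and $u'$
whenever $u\in C_i$, $u'\in C_j$ and $ij\in E(G')$. Form $G$ by adding, for each
vertex $v$ of $G_0$, a new triangle $a_vb_vc_v$ and the edge $va_v$.

Take any orientation of $G$, and name the vertices so that $b_vc_v$ is
directed from $b_v$ to $c_v$. As $C_i$ has $15$ edges, it contains a vertex
$s_i$ with three out-neighbors $u_{i1},u_{i2},u_{i3}$ in $C_i$. For
$ij\in E(G')$, call the wire between $s_i$ and $s_j$ and the three wires
between $u_{ik}$ and $u_{jk}$ $(k=1,2,3)$ {\it chosen}. Let $U$ consist of all
$s_i$, all $u_{ik}$ and the inner vertices of the chosen wires. Let $M_0$ be
the matching formed by
\begin{enumerate}
\item[(a)] the middle edges of the chosen wires;
\item[(b)] the edges $a_vc_v$ for $v\in U$; and
\item[(c)] the edges $va_v$ and $b_vc_v$ for $v\in V(G_0)-U$.
\end{enumerate}
Let $S$ consist of all $s_i$ and the tails of the edges of $M_0$.

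\medskip\noindent{\bf Claim}: $S$ is the set of tails of a UR-matching if and
only if $G'$ is 3-colorable.

($\Leftarrow$) Given a proper coloring $i\mapsto k(i)$, let $M$ consist of
$M_0$ and the edges $s_iu_{ik(i)}$. Its set of tails is $S$. Consider any
perfect matching of $G[V(M)]$. It contains the edges (b), as $c_v$ has degree
one there. It contains the edges (c), as a triangle has odd order. Delete the
ends of all these edges. A chosen wire between $u_{ik}$ and $u_{jk}$ has an
end outside $V(M)$, so its middle edge is now forced. After that each
$s_iu_{ik(i)}$ is forced, and then so are the remaining middle edges. Thus $M$
is a UR-matching.

($\Rightarrow$) Let $M$ be a UR-matching whose set of tails is $S$. No vertex
of $S$ is a head in $M$. We first show that an edge of $M$ with its tail in
$U$ has its head in $U$.

Let $v\in U$. Either $a_v\in S$, or $c_v\in S$ and the only edge leaving $c_v$
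goes to $a_v$. In both cases $M$ has no edge directed from $v$ to $a_v$.

Let $v\in V(G_0)-U$. Either $v\in S$, or $a_v,b_v\in S$. In the second case
$b_v$ must be matched to $c_v$, and then $a_v$ must be matched to $v$. In both
cases $M$ has no edge directed from $U$ to $v$.

So the assertion holds. As $s_i,s_j\in S$, it follows that $M$ contains the
middle edge of each chosen wire between $s_i$ and $s_j$. Hence each $s_i$ is
matched to some $u_{ik(i)}$. Suppose that $k(i)=k(j)=k$ for an edge $ij$ of
$G'$. Then $M$ also contains the middle edge of the wire between $u_{ik}$ and
$u_{jk}$. This wire, the wire between $s_i$ and $s_j$ and the edges $s_iu_{ik}$
and $s_ju_{jk}$ form an alternating cycle, a contradiction. The claim holds.

\medskip
Let $f$ be $0$ on $S$ and $-1$ elsewhere. By (S2), (S3) and the claim, $G'$ is
3-colorable if and only if $f\in\Pi(G)$. Both $G$ and $f$ are found in
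polynomial time, and the result follows.
\proofend

Some complexity assumption is unavoidable here. If the number $N_S$ of
UR-matchings with set of tails $S$ could be computed in polynomial time, then
the first $N_S$ members of $\{0,\dots,|V|\}^S$ in lexicographic order, for all
$S$, would form a parking scheme.

\subsection{Other vertex values}

\begin{pro}\label{sat}
Given a bipartite graph $H$ with bipartition $(X,Y)$ and a set
$Y_0\subseteq Y$, it is NP-complete to decide whether some UR-matching
saturates $X\cup Y_0$. This holds even when some matching saturates
$X\cup Y_0$ and some UR-matching saturates $X$.
\end{pro}

\proof The problem is clearly in NP. We reduce from satisfiability \cite{gj}.
For each variable $i$, take a vertex $s_i$ with two neighbors $u_i^0,u_i^1$.
For each (non-empty) clause $j$, take a vertex $t_j$. For each literal $\ell$
of this clause, take a vertex $v_{j\ell}$ adjacent to $t_j$, to a new leaf, and
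to $u_i^\epsilon$, where $i$ is the variable of $\ell$ and $\epsilon$ is the
value which makes $\ell$ false. Join each $s_i$ to each $t_j$ by two wires.

The graph is bipartite, with $X$ consisting of the $s_i$, the $v_{j\ell}$ and
the inner wire vertices next to the $t_j$. Let $Y_0$ consist of the $t_j$ and
the other inner wire vertices. The leaf edges, the edges $s_iu_i^0$ and the
middle edges form a UR-matching saturating $X$, as they are forced in this
order.

Choose truth values $\tau(i)$, and a literal $\ell(j)$ in each clause. Take
the leaf edges at the $v_{j\ell}$ with $\ell\ne\ell(j)$, the edges
$t_jv_{j\ell(j)}$, the edges $s_iu_i^{\tau(i)}$ and all middle edges. This
matching $M$ saturates $X\cup Y_0$. If every $\ell(j)$ is true, then
$v_{j\ell(j)}$ has degree one in $H[V(M)]$, and the edges are forced in the
order listed. So $M$ is then a UR-matching.

Conversely, let $M$ be a UR-matching saturating $X\cup Y_0$. If $M$ omits the
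middle edge of a wire, then it contains both outer edges of that wire and the
middle edge of the parallel wire, which gives an alternating cycle. So $M$
contains all middle edges. Hence each $s_i$ is matched to some
$u_i^{\tau(i)}$, and each $t_j$ to some $v_{j\ell(j)}$. If $\ell(j)$, with
variable $i$, were false under $\tau$, then the path
$s_iu_i^{\tau(i)}v_{j\ell(j)}t_j$ and a wire would form an alternating cycle.
Thus $\tau$ satisfies the formula.
\proofend

For $c:V\to\mathbb Q$, call a matching {\it $c$-optimal} if it maximizes
$\sum_{v\in V(M)}c(v)$ among all matchings. The $X$-extreme matchings arise
from the values $-1$ on $X$ and $1$ elsewhere. If $c$ has no positive value,
then the $c$-optimal matchings are all matchings of the subgraph on which
$c=0$, which is the situation of Theorem~\ref{nogo}. The remaining cases are
settled as follows.

\begin{theo}\label{dich}
Let $\Theta\subseteq\mathbb Q$ contain a positive number $\alpha$, and consider
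graphs $G$ with mappings $c:V\to\Theta$.
\begin{enumerate}
\item If $\Theta\subseteq\{\alpha\}\cup(-\infty,-\alpha]$, then the $c$-optimal
UR-matchings of $G$ form the set $\UM(G',X)$, where $G'$ is obtained by deleting
the vertices with $c(v)<-\alpha$, and $X=\{v:c(v)=-\alpha\}$. So
Theorems~\ref{bij} and~\ref{act} apply to them.
\item Otherwise it is NP-complete to decide whether a $c$-optimal UR-matching
exists, even for bipartite $G$.
\end{enumerate}
\end{theo}

\proof (i) An edge contributes $2\alpha$ if both ends have value $\alpha$. It
contributes $0$ if its ends have values $\alpha$ and $-\alpha$, and a negative
amount otherwise. The statement follows.

(ii) The problem is in NP, since maximum weight matchings can be found in
polynomial time \cite{lp}. There is $\beta\in\Theta$ with $\beta\ne\alpha$ and
$\beta>-\alpha$. After exchanging the two numbers if necessary,
$-\alpha<\beta<\alpha$. In Proposition~\ref{sat}, let $c=\alpha$ on $X\cup Y_0$
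and $c=\beta$ elsewhere. The value of a matching $M$ is
$$
(\alpha+\beta)|M|+(\alpha-\beta)|V(M)\cap Y_0|.
$$
Both coefficients are positive, so the $c$-optimal matchings are exactly those
which saturate $X\cup Y_0$.
\proofend

A set of non-negative integer functions closed under lowering values is
non-empty if and only if it contains zero. So in case (ii), unless
$\mathrm P=\mathrm{NP}$, no such set with a polynomial-time membership test can
even have the same size as the set of $c$-optimal UR-matchings.

Finally, Problem 3.1 of \cite{dong} asks for a {\it minimum member}, that is, a
UR-matching of $H$ which saturates $X$ and minimizes
$\sum_{y\in V(M)\cap Y}w(y)$.

\begin{cor}\label{minmem}
Finding a minimum member is NP-hard.
\end{cor}

\proof Use Proposition~\ref{sat}, and let $m=|Y|$. Give the vertices of $Y_0$
distinct integer weights in $[0,m)$, and the other vertices of $Y$ distinct
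integer weights in $[m^2,m^2+m)$. A matching which saturates $X$ and exactly $k$
vertices of $Y-Y_0$ has weight in $[km^2,(k+1)m^2)$. Hence a minimum member
saturates $Y_0$ if and only if some UR-matching saturates $X\cup Y_0$.
\proofend

\end{document}
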